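\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[square,numbers]{natbib}

\newtheorem*{theorem}{Theorem 1}
\newtheorem*{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Area Bounds for the Shortest Closed Geodesic on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	Beach and Rotman showed that a complete orientable surface of finite area $A$ with finitely many ends has a closed geodesic of length at most $4\sqrt{2A}$, and one of length at most $2\sqrt{2A}$ if there are at least two ends. We give an elementary proof of both bounds. It includes closed surfaces, treats every genus at once, and uses no min-max theory on the space of cycles. The same proof lowers the first bound to $2\sqrt{6A}$.
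\end{abstract}

\section{Introduction}

	This paper gives a simpler proof of the theorem of I.~Beach and R.~Rotman \cite{BR} that bounds the length $l(M)$ of a shortest closed geodesic on a complete Riemannian surface $M$ in terms of its area $A$.

	That a non-compact surface of finite area has a closed geodesic at all is due to G.~Thorbergsson \cite{Th} and V.~Bangert \cite{Ba}. C.~B.~Croke \cite{Cr} obtained the estimate $l(M)\leq 31\sqrt A$, which also holds on the sphere. For the sphere, the work of A.~Nabutovsky and Rotman \cite{NR}, S.~Sabourau \cite{Sa} and Rotman \cite{Ro} brought the constant down to $4\sqrt2$. Beach and Rotman obtained the same constant for one end, and $2\sqrt2$ for two or more. Sharp constants for spheres with three or four punctures were later found by A.~Jabbour and Sabourau \cite{JS}.

	The proof in \cite{BR} studies the shortest geodesic loops based along a ray or a line, and splits into cases according to the side to which they are convex. One case uses Berger's lemma, Almgren's isomorphism and min-max on $1$-cycles. The other uses a continuous family of spheres built from a moving pair of loops. The theorem for closed surfaces is quoted from the literature. We need none of these. We show that, if there is no short closed geodesic, each short loop encloses a well-defined signed area, and that this area is additive on short figure eights. Additivity lets us pass from one short distance circle to the next, and a contradiction appears when the circles reach the far side of the surface.

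	Several ingredients are borrowed, although we prove them here. The co-area estimate is that of \cite{Ro,BR}. Convex neighbourhoods of the ends come from \cite{Ba,Cr}, and Lemma~\ref{birkhoff} is Birkhoff's argument \cite{Bi}. That a stationary figure eight on a surface yields a closed geodesic is the observation behind the work of E.~Calabi and J.~Cao \cite{CC}. Filling a triangulation by shortening its edges is in the tradition of \cite{Gr,NR,Sa}; see \cite{CLNR,Be} for manifolds with convex ends. The idea of using a pair of loops on a line joining two ends is taken from \cite{BR}. What we add is the organization of the proof around one additive function, and its use on the region between two distance circles.

	The argument has some slack, and at the end we use it to replace $4\sqrt2\approx5.66$ by $2\sqrt6\approx4.90$. We do not know of an earlier improvement on $4\sqrt2$, even for the sphere. The conjectured sharp constant there is $12^{1/4}\approx1.86$ (see \cite{Cr,JS}).

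\section{Results}

	Throughout, $M$ is a smooth, connected, oriented, complete Riemannian surface without boundary, of finite area $A$. It has $n$ \emph{ends}, meaning that it is homeomorphic to a closed surface with $n\geq0$ points removed. Closed geodesics are non-constant but need not be simple.

	\begin{theorem}
		The following bounds hold.
		\begin{enumerate}
			\item For every $n\geq0$, $M$ has a closed geodesic of length at most $4\sqrt{2A}$.
			\item If $n\geq2$, then $M$ has a closed geodesic of length at most $2\sqrt{2A}$.
		\end{enumerate}
	\end{theorem}

	In Section~\ref{seccircles} we find many short distance circles. In Sections~\ref{secends}--\ref{secfill} we assume that there is no short closed geodesic and construct the enclosed area. Section~\ref{secmain} combines the two.

	All curves and homotopies are Lipschitz, so Stokes' theorem applies to them. We write $L(c)$ for the length of a curve $c$. To \emph{straighten} an arc shorter than the injectivity radius is to replace a growing initial piece of it by the minimizing segment with the same endpoints. This homotopy does not increase length.

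\subsection{Short Distance Circles}
	\label{seccircles}

	Given $x\in M$, let $B_t=\{y: d(x,y)\leq t\}$ and $S_t=\{y: d(x,y)=t\}$, and let $L_t$ be the length of $S_t$. Both sets are empty for $t<0$. The co-area formula gives $\int_{-\infty}^\infty L_t\,dt=A$. We use the following classical substitute for Sard's theorem (\cite{Ha,ST}; see \cite[Theorem~4.4.1]{SST}).

	\begin{fact}
		For almost every $t>0$, the ball $B_t$ is a compact connected surface with boundary $S_t$, and $S_t$ is a finite, possibly empty, disjoint union of piecewise smooth simple closed curves.
	\end{fact}

	We call these radii, together with all $t<0$, \emph{regular}. Put $\lambda=\sqrt{2A}$.

	\begin{defin}
		A regular radius $t$ \emph{covers} a number $u\in\mathbb R$ if $L_t+2|t-u|<\lambda$.
	\end{defin}

	If $t<t'$ cover a common number, then
	\begin{equation}
		\label{overlap}
		L_t+L_{t'}+2(t'-t)<2\lambda .
	\end{equation}

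	\begin{lemma}
		\label{cover}
		Every real number is covered. Consequently, let $I$ be an interval and let $F$ be a function on the radii that cover points of $I$. If $F(t)=F(t')$ whenever $t$ and $t'$ cover a common point of $I$, then $F$ is constant.
	\end{lemma}
	\begin{proof}
		If $u$ is not covered, then $L_t\geq g(t)=\max(0,\lambda-2|t-u|)$ for almost all $t$. Both sides have integral $A$, so they agree almost everywhere. This is impossible, because $g$ is $2$-Lipschitz, while $L_t=0$ for $t<0$ and $L_t\sim2\pi t$ as $t\downarrow0$.

		For the second claim, send $u\in I$ to $F(t)$, where $t$ covers $u$. This is well defined, and it is locally constant because covering is an open condition on $u$.
	\end{proof}

\subsection{Obtaining Convex Ends}
	\label{secends}

	From here to the end of Section~\ref{secfill}, we fix $\Lambda>0$ and assume that
	\begin{center}
		\emph{$M$ has no closed geodesic of length at most $\Lambda$.}
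	\end{center}

	\begin{lemma}
		\label{ends}
		The ends of $M$ have disjoint closed neighbourhoods, each of which is a half-cylinder bounded by a simple geodesic loop with interior angle less than $\pi$.
	\end{lemma}
	\begin{proof}
		Start with disjoint closed half-cylinders with smooth boundary, one around each end, and let $W$ be one of them. Call a loop in $W$ essential if it is not contractible in $W$. Choose $\epsilon\in(0,\Lambda)$ so small that no essential loop of length less than $\epsilon$ meets $\partial W$. Since $A<\infty$, there are arbitrarily large regular $t$ with $L_t<\epsilon$. For large $t$, the set $S_t$ separates $\partial W$ from the end, so one of its curves is essential. Let $C\subset W$ be a compact connected set containing this curve and $\partial W$.

		By the Arzel\`a--Ascoli theorem there is a shortest essential loop $\gamma$ that meets $C$, say at $p$. It misses $\partial W$, since $L(\gamma)<\epsilon$. As a shortest essential loop at $p$, it is a geodesic loop whose two halves are minimizing in $W$, so it is simple. It is not a closed geodesic, so it has a corner at $p$. If the angle less than $\pi$ were on the side of $\partial W$, cutting the corner would give a shorter essential loop separating $p$ from $\partial W$. That loop would meet $C$, contrary to the choice of $\gamma$. Hence this angle is on the side of the end.
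	\end{proof}

	Let $V$ be the union of these neighbourhoods, with $V=\emptyset$ if $n=0$. Let $K$ be the closure of $M\setminus V$, which is compact. Fix a smooth $2$-form $\omega$ supported in $M\setminus V$ with $\int_M\omega=1$.

\subsection{Shortening Loops and Figure Eights}
	\label{secshort}

	\begin{defin}
		A \emph{figure eight} is any pair $(a,b)$ of loops with a common base point, and its length is $L(a)+L(b)$. A loop or figure eight is \emph{short} if its length is less than $\Lambda$, and \emph{trivial} if it is constant or lies in $V$. A homotopy of loops or of figure eights is \emph{short} if it is short at each time. Base points may move.
	\end{defin}

	\begin{lemma}
		\label{birkhoff}
		Let $H:S^1\times[0,1]\to M$ be a short homotopy between two trivial loops. Then $\int H^*\omega=0$. If the two loops are non-contractible, they lie in the same component of $V$.
	\end{lemma}
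	\begin{proof}
		Change the metric outside a compact set containing the image of $H$ and the $\Lambda$-neighbourhood of $K$, so that the ends become flat cylinders. It remains true that no closed geodesic of length at most $\Lambda$ meets $K$. The injectivity radius is now positive. By Lemma~\ref{ends}, we can choose $\rho>0$ below it so that a minimizing segment of length at most $\rho$ lies in $V$ whenever its endpoints do. We deform all the loops of $H$ simultaneously, in three steps. Each step keeps constant loops constant and keeps loops in $V$ inside $V$.

		First, divide $S^1$ into $N$ arcs whose images always have length at most $\rho$, and straighten them. Each loop becomes a short geodesic $N$-gon with sides $d_1,\dots,d_N\leq\rho$.

		Second, slide each vertex to the midpoint of the next side. The sides stay at most $\rho$, and their new lengths satisfy $d_i'\leq(d_i+d_{i+1})/2$. So the length does not increase, and $\sum d_i^2$ strictly decreases unless the polygon is a point or a closed geodesic. The $N$-gons that meet $K$, have sides at most $\rho$ and have length in $[\rho,\Lambda]$ form a compact set, on which the decrease has a positive lower bound. Hence, after a fixed number of repetitions, every polygon has length at most $\rho$ or lies in $V$.

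		Third, move every point of each polygon $c$ a fraction $\chi(L(c))$ of the way to the first vertex. Here $\chi$ is a smooth cut-off function equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$.

		The result is a homotopy $H'$ through trivial loops, so $H'^*\omega=0$. The first and last loops stayed trivial throughout, so Stokes' theorem gives $\int H^*\omega=\int H'^*\omega=0$. If the loops are non-contractible, then $H'$ lies entirely in $V$, and hence in one component of $V$.
	\end{proof}

	\begin{lemma}
		\label{eight}
		Every short figure eight has a short homotopy to a trivial one. In particular, taking $b$ constant, the same holds for every short loop.
	\end{lemma}
	\begin{proof}
		Let $\mathcal C$ be the set of figure eights that can be reached from the given one by short homotopies, and suppose that none is trivial. They all meet $K$, so they lie in one compact set. Choose $N$ with $\Lambda/N$ below the injectivity radius on that set. By straightening, we obtain a length-minimizing sequence in $\mathcal C$ that consists of pairs of $N$-gons with sides at most $\Lambda/N$. Along a subsequence the vertices converge. Length is continuous in the vertices, so the limit $(a,b)$ is short and is joined to late terms of the sequence by short homotopies. Thus $(a,b)$ is a shortest member of $\mathcal C$.

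		By the first variation formula, $a$ and $b$ are geodesic away from the base point, and the unit tangent vectors pointing out of the base point sum to zero. If one of the loops is constant, the other is a closed geodesic. Otherwise, write the condition as $u_1+u_2=-v_1-v_2$, where $u_1,u_2$ belong to $a$ and $v_1,v_2$ to $b$. If $u_1+u_2=0$, then $a$ is a closed geodesic. If not, then $\{u_1,u_2\}=\{-v_1,-v_2\}$, because a non-zero vector in a plane is a sum of two unit vectors in at most one way. Then $ab$ or $ab^{-1}$ is a closed geodesic. Each case contradicts our assumption on $M$.
	\end{proof}

\subsection{The Area Enclosed by a Short Loop}
	\label{secfill}

	For a short loop $c$, define
	\[
		\Phi(c)=\int H^*\omega ,
	\]
	where $H$ is a short homotopy from a trivial loop to $c$, oriented so that $c$ occurs positively in its boundary. Such an $H$ exists by Lemma~\ref{eight}, and the integral does not depend on it by Lemma~\ref{birkhoff}. The function $\Phi$ has the following properties.
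	\begin{enumerate}[label=(\alph*)]
		\item $\Phi$ vanishes on trivial loops, and $\Phi(c^{-1})=-\Phi(c)$.
		\item $\Phi(c)$ is unchanged if we reparametrize $c$, or delete from it an arc that is immediately retraced.
		\item $\Phi(\partial\Delta)=\int_\Delta\omega$ for every triangle $\Delta$ of a sufficiently fine triangulation of a compact region.
		\item $\Phi(ab)=\Phi(a)+\Phi(b)$ for every short figure eight $(a,b)$.
	\end{enumerate}
	Property (a) is immediate. The moves in (b) are short homotopies inside the image of $c$, so they sweep out no area. For (c), contract $\partial\Delta$ radially in a small ball containing $\Delta$. For (d), take the homotopy $(a_s,b_s)$ given by Lemma~\ref{eight}, and compute the three terms using $a_sb_s$, $a_s$ and $b_s$.

	Let $\Sigma\subset M$ be a compact surface, possibly empty, whose boundary curves are piecewise smooth and short. Give them the boundary orientation, and define the \emph{defect} of $\Sigma$ by
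	\[
		\delta(\Sigma)=\sum_{\gamma\subset\partial\Sigma}\Phi(\gamma)-\int_\Sigma\omega .
	\]
	By (a), defects add when surfaces are glued along boundary curves.

	\begin{lemma}
		\label{cone}
		Let $o\in M$. Suppose that $4d(o,y)<\Lambda$ for all $y\in\Sigma$, and that $L(\gamma)+4d(o,y)<\Lambda$ whenever $y$ lies on a boundary curve $\gamma$ of $\Sigma$. Then $\delta(\Sigma)=0$.
	\end{lemma}
	\begin{proof}
		Triangulate $\Sigma$ finely, and join $o$ to each vertex $v$ by a minimizing segment $\sigma_v$. For an edge path $p$ from $v$ to $w$, let $[p]$ be the loop $\sigma_v\,p\,\sigma_w^{-1}$.

		Let $c=e_1\cdots e_m$ be a boundary curve of $\Sigma$ or the boundary of a triangle. In both cases $L(c)+4\max_{y\in c}d(o,y)<\Lambda$. Hence $[e_1\cdots e_j]$ and $[e_{j+1}]$ form a short figure eight. Their product is $[e_1\cdots e_{j+1}]$ with a retraced segment inserted. By (b), (d) and induction on $j$,
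		\[
			\Phi(c)=\Phi([c])=\sum_{j=1}^m\Phi([e_j]).
		\]
		Sum this identity over the boundaries of all the triangles. By (c), the left sides add up to $\int_\Sigma\omega$. On the right, the interior edges cancel by (a). By the same identity, the remaining edges contribute $\sum_{\gamma\subset\partial\Sigma}\Phi(\gamma)$.
	\end{proof}

\subsection{Main Theorem}
	\label{secmain}

	\begin{proof}[Proof of Theorem 1, part 1]
		Suppose that the claim fails, so that Sections~\ref{secends}--\ref{secfill} apply with $\Lambda=4\lambda$. Fix any $x\in M$. Let $t<t'$ cover a common number, and put $h=t'-t$. By \eqref{overlap} and $L_t<\lambda$,
		\begin{equation}
			\label{budget}
			4h+2L_t+L_{t'}<\Lambda\qquad\text{and}\qquad 3L_t<\Lambda .
		\end{equation}
		We claim that $\delta(B_t)=\delta(B_{t'})$. If $t<0$, then $B_t$ is empty and $t'<h$, so this follows from Lemma~\ref{cone} with $\Sigma=B_{t'}$ and $o=x$.

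		If $t>0$, it suffices to show that $\delta(\Sigma)=0$ for each component $\Sigma$ of the closure of $B_{t'}\setminus B_t$. By Lemma~\ref{eight}, each curve of $S_t$ is homotopic to a point or into an end. It therefore has even intersection number with every closed curve, and so it separates $M$. Since $B_t$ and $\Sigma$ are connected, $\partial\Sigma$ contains at most one curve of $S_t$. On the other hand, a minimizing segment from any $y\in\Sigma$ to $x$ stays in $\Sigma$ until it reaches $S_t$, which takes length at most $h$. So $\partial\Sigma$ contains exactly one curve $\gamma$ of $S_t$, and for any $o\in\gamma$ we have
		\[
			d(o,y)\leq h+L_t/2\quad(y\in\Sigma),\qquad d(o,y)\leq L_t/2\quad(y\in\gamma).
		\]
		The other boundary curves of $\Sigma$ lie in $S_{t'}$. Thus \eqref{budget} gives the hypotheses of Lemma~\ref{cone}, and the claim follows.

		By Lemma~\ref{cover} with $I=\mathbb R$, the defect $\delta(B_t)$ is the same for all radii that cover some number. It equals $0$ for $t<0$. But for large $t$ we have $K\subset B_t$ and $S_t\subset V$, so it equals $-\int_M\omega=-1$. This is a contradiction.
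	\end{proof}

	\begin{proof}[Proof of Theorem 1, part 2]
		Suppose that the claim fails, and take $\Lambda=2\lambda$. By Lemmas~\ref{birkhoff} and~\ref{eight}, each short non-contractible loop $c$ has a short homotopy into exactly one component $E(c)$ of $V$. If two such loops $a,b$ form a short figure eight, then Lemma~\ref{eight} carries them into $V$ together, so $E(a)=E(b)$.

		Let $V_-$ and $V_+$ be distinct components of $V$. Minimizing segments between points going to infinity in $V_-$ and in $V_+$ all meet $K$. They therefore subconverge to a unit-speed minimizing line $\tau$ that runs from the end of $V_-$ to the end of $V_+$. Choose $x=\tau(0)$ so far out that $B_{2\lambda}\subset V_-$.

		Let $t$ cover a point of $I=[\lambda,\infty)$, so that $t>\lambda/2$ and $L_t<\lambda$. Let $\gamma_t$ be the curve of $S_t$ through $\tau(t)$. The only other point of $\tau$ on $S_t$ is $\tau(-t)$. It is at distance $2t>\lambda$ from $\tau(t)$, so it is not on $\gamma_t$. Thus $\gamma_t$ crosses the proper line $\tau$ exactly once, and it is non-contractible.

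		If $t<t'$ cover a common point of $I$, put $\sigma=\tau|_{[t,t']}$. By \eqref{overlap}, the figure eight $(\gamma_t,\sigma\gamma_{t'}\sigma^{-1})$ is short. Hence $E(\gamma_t)=E(\sigma\gamma_{t'}\sigma^{-1})=E(\gamma_{t'})$, and by Lemma~\ref{cover} the component $E(\gamma_t)$ does not depend on $t$. But $\gamma_t\subset B_{2\lambda}\subset V_-$ when $t$ covers $\lambda$, while $\gamma_t\subset V_+$ when $t$ is large. This is a contradiction.
	\end{proof}

	The first inequality in \eqref{budget} is not symmetric in $t$ and $t'$. Taking this into account improves the constant.

	\begin{corollary}
		For every $n\geq0$, $M$ has a closed geodesic of length at most $2\sqrt{6A}$.
	\end{corollary}
	\begin{proof}
		Put $\mu=\sqrt{8A/3}$ and $\Lambda=3\mu=2\sqrt{6A}$. Now say that a regular radius $t$ covers $u$ if
		\[
			L_t+\max\bigl(2(u-t),\,4(t-u)\bigr)<\mu .
		\]
		Lemma~\ref{cover} holds with the same proof, since the corresponding function $g$ has integral $3\mu^2/8=A$ and Lipschitz constant $4<2\pi$. If $t<t'$ both cover $u$, then $3L_t<\Lambda$ and
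		\[
			4(t'-t)+2L_t+L_{t'}=2\bigl(L_t+2(u-t)\bigr)+\bigl(L_{t'}+4(t'-u)\bigr)<\Lambda .
		\]
		So \eqref{budget} holds, and the proof of part 1 applies unchanged.
	\end{proof}

\end{document}
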